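\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}

\def\Z{\mathbb{Z}}
\def\val{\mathrm{val}}
\def\prop#1#2{\vspace{2ex} \noindent{\sc #1.} {\it #2} \par \vspace{2ex}}
\def\dkz{\noindent{\sc Proof. }}
\def\qed{\hfill $\dashv$\vspace{2ex}}

\begin{document}

\title{Abelian Idempotent Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-8ex}

\begin{abstract}
\noindent It is proved that every abelian idempotent algebra is
quasi-affine. This means that an idempotent algebra satisfying the
term condition of commutator theory can be embedded into a module so
that its operations become affine combinations. The question was open
even for modes. The proof is based on medial commutativity, which
exchanges subtrees of a complete tree without changing its value. A
generalization of this exchange to operations of any arity provides as
many places as one wishes for storing arguments. With these places,
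every linear consequence of the equalities in the algebra is derived
from the term condition. It follows that the modes embeddable into
affine spaces over commutative rings are exactly the abelian ones. The
result is extended to finite algebras whose unary term operations are
permutations, and to medial groupoids with injective squaring. Two
examples in the final section mark its limits.
\end{abstract}

\vspace{.3cm}

\noindent {\small {\it Mathematics Subject Classification} ({\it
2020}): 08A05, 08A40, 08C15, 20N02}

\vspace{.5ex}

\noindent {\small {\it Keywords$\,$}: abelian algebra, quasi-affine
algebra, idempotent algebra, term condition, medial commutativity,
modes, linear commutator}

\section{\large\bf Introduction}
In its main section (Section~2) this paper establishes that an
idempotent algebra has a linear representation in a module if and only
if it satisfies the term condition, which is stated at the end of this
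introduction. Algebras that satisfy this condition are called
\emph{abelian}, and algebras that have a linear representation are
called \emph{quasi-affine}. It is immediate that quasi-affine algebras
are abelian. Our concern is the converse.

The converse holds in congruence modular varieties (see \cite{H79}
and \cite{FM87}). More generally, by a theorem of Kearnes and
Szendrei, it holds in every variety that satisfies a nontrivial
idempotent Mal'cev condition (see \cite{KS98}). It fails for arbitrary
algebras: Quackenbush axiomatized the quasi-affine algebras by
infinitely many quasi-identities, and showed that the term condition
does not imply them (see \cite{Q85}; a simpler axiomatization is in
\cite{SS10}). Whether it can fail for an \emph{idempotent} algebra has
remained an open question (see \cite{SS10}, \cite{S12}, \cite{JPSZ18}
and \cite{B22}). An idempotent algebra need not satisfy any nontrivial
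Mal'cev condition, so the theorem of \cite{KS98} does not apply.
Embeddings were known for abelian simple idempotent algebras
\cite{K95}, for cancellative modes \cite{RS02}, for abelian
differential modes \cite{S12} and for abelian quandles \cite{JPSZ18}.
As far as we know, the question was not settled even for modes, i.e.\
idempotent algebras whose operations commute with each other. We
answer it without any restriction on the cardinality, the signature or
the equations of the algebra.

The idea we start from is \emph{medial commutativity}, the passage
from $(x\cdot y)\cdot(z\cdot w)$ to $(x\cdot z)\cdot(y\cdot w)$. Do\v
sen and Petri\' c showed in \cite{DP07} that associativity and
commutativity flow from it when there is a unit. Without a unit, they
showed that on a complete binary tree it generates a direct product of
symmetric groups, each of which permutes the leaves reached by a given
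number of right turns (for permutations of such leaves in the theory
of groupoids, see also \cite{JK83}). So a large tree contains many
interchangeable places, although the operation itself is neither
associative nor commutative. We use such places as registers, in which
the summands of a linear relation wait until they cancel.

For operations of higher arity, and for several operations, the leaves
cannot be permuted in this way. We show that in an abelian algebra one
can still exchange certain sets of leaves, which we call faces, and
that enough disjoint faces can be obtained by sliding a word along the
tree. Section~3 is a brief comparison of this construction with the
symmetric groups of \cite{DP07}.

In Section~4 we draw consequences for modes, for finite algebras, and
for medial groupoids that are not idempotent. In the final section
(Section~5) we show that a single unary operation added to an
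idempotent algebra can make the theorem fail, and that the theorem
does not extend to commutators of arbitrary congruences.

Only the basic notions of universal algebra are needed, and no proof
depends on the results just cited. The passage from an algebra to its
universal module (Proposition~6) is known, and is included for
completeness (see \cite{Q85}, \cite{KS98} and \cite{SS10}). The
representation of a linear relation by a graph, which enters into
Proposition~4, is in the spirit of \cite{KS98}.

Our algebras are nonempty, and their basic operations have positive
finite arities. A \emph{polynomial} operation is a term operation with
some arguments fixed. An operation $f$ is \emph{idempotent} when
$f(x,\ldots,x)=x$ for every $x$, and an algebra is idempotent when all
its basic operations are. An algebra is \emph{abelian} when every
polynomial operation $t$ satisfies the \emph{term condition}
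\begin{equation}\tag{{\it tc}}
\text{if}\quad t(\vec a,\vec u)=t(\vec a,\vec v),
\quad\text{then}\quad t(\vec b,\vec u)=t(\vec b,\vec v).
\end{equation}
(It is equivalent to require this for term operations, with single
elements in place of $\vec a$ and $\vec b$.) An algebra $A$ is
\emph{quasi-affine} when there is an injection $\eta$ of $A$ into a
module over a ring such that, for every basic operation $g$, there are
scalars $r_1,\ldots,r_k$ and a vector $c$ with
\begin{equation}\tag{{\it aff}}
\eta(g(x_1,\ldots,x_k))=r_1\eta(x_1)+\ldots+r_k\eta(x_k)+c.
\end{equation}
Rings have a unit, and need not be commutative. An equation of this
form then holds for every polynomial operation, and $({\it tc})$
follows by cancellation in the module.

\section{\large\bf Abelian idempotent algebras}
We begin with two suppositions about an algebra $A$, postponing to the
end of the section the supposition that $A$ itself is idempotent:
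\begin{quote}
(I)\quad $A$ is abelian;\\[1ex]
(II)\quad $f$ is an idempotent polynomial operation of $A$, of arity
$n$.
\end{quote}

Let $[n]=\{1,\ldots,n\}$. The words of length $m$ over $[n]$ are the
leaves of the complete $n$-ary tree of height $m$. A \emph{labelling}
of this tree is a function $X$ from $[n]^m$ to $A$. We extend it to
shorter words by
\[
X(w)=_{df}f(X(w1),\ldots,X(wn)),
\]
and we write $\val(X)$ for the element assigned to the empty word.
This \emph{value} is a polynomial operation of the labels. So
$({\it tc})$ says the following: if two labellings agree outside some
set of leaves, then whether they have the same value does not depend
on what their common labels outside that set are.

Suppose the label of a leaf does not depend on its $k$-th letter. Then
the $n$ subtrees below a node of depth $k-1$ are labelled alike, and
by (II) we may delete the $k$-th level of the tree without changing
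the value. In particular, a constant labelling has its label as value.

For $1\leq k_1<\ldots<k_s\leq m$ and a word $u=u_1\ldots u_s$ over
$[n]$, we call the set
\[
S=\{w\in[n]^m\mid w_{k_1}=u_1,\ldots,w_{k_s}=u_s\}
\]
a \emph{face}, and say that it \emph{spells} $u$. Let $u\langle
x,y\rangle$ be the value of the labelling of $[n]^s$ that has $x$ at
the leaf $u$ and $y$ at all the other leaves. By deleting the levels
other than $k_1,\ldots,k_s$, we obtain
\begin{equation}\tag{{\it face}}
\val(X)=u\langle x,y\rangle,\quad\text{if $X$ is $x$ on $S$ and $y$
outside $S$}.
\end{equation}
The right-hand side depends on the word spelled by $S$, but not on the
levels at which it is spelled. This yields the form of medial
commutativity that we need.

\prop{Proposition 1}{Let $S$ and $S'$ be faces of $[n]^m$ that spell
the same word. Let the labelling $X$ be $x$ on $S\setminus S'$ and $y$
on $S'\setminus S$, and let $Y$ be obtained from $X$ by putting $y$ on
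$S\setminus S'$ and $x$ on $S'\setminus S$. Then $\val(X)=\val(Y)$.}

\dkz By $({\it tc})$, we may choose the common labels of $X$ and $Y$
as we please. Put $x$ on $S\cap S'$, and $y$ outside $S\cup S'$. Now
$X$ is $x$ on $S$ and $y$ elsewhere, while $Y$ is $x$ on $S'$ and $y$
elsewhere. If $u$ is the word spelled by the two faces, then both
values are $u\langle x,y\rangle$, by $({\it face})$.\qed

Next we find many disjoint faces to which Proposition~1 can be
applied. Let $L\geq 1$, and let $u$, $i$ and $j_1,\ldots,j_L$ be such
that:
\begin{quote}
(III)\quad the letter $i$ occurs at least $L$ times in the word $u$,
and $j_1,\ldots,j_L$ are letters different from $i$.
\end{quote}

\prop{Proposition 2}{For some $m$ there are pairwise disjoint faces
$S_1,\ldots,S_{L+1}$ of $[n]^m$ such that $S_r$ spells $uj_r$ for
$1\leq r\leq L$, and $S_{L+1}$ spells $u$.}

\dkz Let $s$ be the length of $u$, and let $m=(2L+1)s$. Choose $L$
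occurrences of $i$ in $u$, and write accordingly
\[
u=v_0\,i\,v_1\,i\ldots i\,v_L.
\]
Every $v_t$ has length at most $s-1$. For $1\leq r\leq L+1$, the face
$S_r$ is defined by the following prescriptions:
\begin{itemize}
\item[] the chosen occurrences of $i$ stand at the levels
$rs,(r+1)s,\ldots,(r+L-1)s$;
\item[] for $0\leq t\leq L$, the word $v_t$ stands at the levels
immediately preceding the level $(r+t)s$;
\item[] if $r\leq L$, then $j_r$ stands at the level $(r+L)s$.
\end{itemize}
These faces spell the required words. If $1\leq r<r'\leq L+1$, then
\[
r'\leq r+L\leq r'+L-1.
\]
Hence at the level $(r+L)s$ the leaves in $S_r$ have the letter $j_r$,
and the leaves in $S_{r'}$ have the letter $i$. So $S_r$ and $S_{r'}$
are disjoint.\qed

Fix an element $o$ of $A$. We define the polynomial operation
\[
P(x;y_1,\ldots,y_L)
\]
as the value of the labelling that is $x$ on $S_{L+1}$, is $y_r$ on
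$S_r$ for $1\leq r\leq L$, and is $o$ elsewhere. We call the place of
$y_r$ the $r$-th \emph{register}.

\prop{Proposition 3}{For $1\leq r\leq L$ we have in $A$ the equation
\begin{multline}\tag{{\it swap}}
P(f(x_1,\ldots,x_{j_r},\ldots,x_n);\,y_1,\ldots,y_r,\ldots,y_L)=\\
P(f(x_1,\ldots,y_r,\ldots,x_n);\,y_1,\ldots,x_{j_r},\ldots,y_L),
\end{multline}
whose two sides differ by the exchange of $x_{j_r}$ and $y_r$.
Moreover, if $P(a;\vec y\,)=P(b;\vec y\,)$ for some $\vec y$, then
$u\langle a,o\rangle=u\langle b,o\rangle$.}

\dkz Consider the labelling $X$ of $[n]^{m+1}$ such that, for $w\in
[n]^m$ and $j\in[n]$,
\[
X(wj)=\left\{
\begin{array}{ll}
x_j & \text{if $w\in S_{L+1}$,}\\[.5ex]
y_t & \text{if $w\in S_t$, for $1\leq t\leq L$,}\\[.5ex]
o & \text{otherwise.}
\end{array}\right.
\]
By (II), the left-hand side of $({\it swap})$ is $\val(X)$. The sets
\[
\{wj_r\mid w\in S_{L+1}\}\quad\text{and}\quad
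\{wj\mid w\in S_r,\ j\in[n]\}
\]
are disjoint faces, and both spell $uj_r$. They are labelled by
$x_{j_r}$ and $y_r$ respectively. Exchanging these labels gives the
right-hand side of $({\it swap})$, and so Proposition~1 applies.

The labellings that define $P(a;\vec y\,)$ and $P(b;\vec y\,)$ agree
outside $S_{L+1}$. For the last assertion, replace all their common
labels by $o$, according to $({\it tc})$, and use
$({\it face})$.\qed

We now describe the linear relations for which the registers will be
used. Let $\Z[A]$ be the free abelian group with a generator $[x]$ for
every $x\in A$. Take an operation $g$ on $A$ and two different
argument places $j$ and $l$, and fix the arguments at all the other
places. Write $g_{ps}$ for the value of $g$ with $p$ at the place $j$
and $s$ at the place $l$. An element of $\Z[A]$ of the form
\[
[g_{ps}]-[g_{qs}]-[g_{pt}]+[g_{qt}]
\]
is a \emph{rectangle} of $g$. The places $j$ and $l$ play symmetric
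roles in this definition, and the negative of a rectangle is a
rectangle. So the sums of rectangles of $g$ make a subgroup $N_g$ of
$\Z[A]$.

The following proposition is the heart of the matter. It relies on (I)
and (II), while the data of (III) are chosen in the course of the
proof.

\prop{Proposition 4}{If $[a]-[b]\in N_f$, then $a=b$.}

\dkz Suppose $a\neq b$, and let $[a]-[b]=R_1+\ldots+R_L$, where $L\geq
1$ and the $R_r$ are rectangles of $f$. Let $u$ be any word of length
$nL$ over $[n]$. We show first that
\begin{equation}\tag{$u$}
u\langle a,o\rangle=u\langle b,o\rangle.
\end{equation}

Some letter $i$ occurs in $u$ at least $L$ times. Of the two places
involved in $R_r$, at least one is different from $i$; let it be
$j_r$. Then (III) holds, and we have the operation $P$ of
Proposition~3. Write
\[
R_r=([f_{ps}]-[f_{qs}])+([f_{qt}]-[f_{pt}]),
\]
where $p=p_r$ and $q=q_r$ are the elements put at the place $j_r$. We
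associate with $R_r$ two arrows between elements of $A$:
\[
e_r\!:f_{ps}\rightarrow f_{qs},\qquad
e_r'\!:f_{qt}\rightarrow f_{pt}.
\]
With only the $r$-th register displayed, $({\it swap})$ gives
\[
P(f_{ps};q_r)=P(f_{qs};p_r),\qquad P(f_{qt};p_r)=P(f_{pt};q_r).
\]
So, without changing the value of $P$, we can move its first argument
along $e_r$ if the $r$-th register holds $q_r$, and this register then
holds $p_r$. We can move it along $e_r'$ if the register holds $p_r$,
and the register then holds $q_r$. The other registers are not
affected.

Consider the directed multigraph made of these $2L$ arrows. The sum of
$[\text{source}]-[\text{target}]$ over all the arrows is $[a]-[b]$.
If we add an arrow from $b$ to $a$, every vertex has equal in-degree
and out-degree, and so the arrows of every connected component form a
closed directed walk. Hence the original $2L$ arrows can be
partitioned into closed directed walks $W_1,\ldots,W_h$, where $h\geq
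0$, and a directed walk $W$ from $a$ to $b$. List all the arrows in
the order in which they appear in $W_1,\ldots,W_h,W$.

Let the initial content $\vec y^{\,0}$ of the registers be as follows:
the $r$-th register holds $q_r$ if $e_r$ precedes $e_r'$ in the list,
and $p_r$ otherwise. This register is touched exactly twice. At each
of these two moments it holds the element required by the arrow in
question, and after the second it has its initial content again. So
all the walks can be traversed, one after the other, and at the end
the registers hold $\vec y^{\,0}$.

Let $\vec y^{\,k}$ be the content of the registers after $W_k$. If
$W_k$ begins and ends at $z$, then we have $P(z;\vec
y^{\,k-1})=P(z;\vec y^{\,k})$, and $({\it tc})$ turns this into
\[
P(a;\vec y^{\,k-1})=P(a;\vec y^{\,k}).
\]
The walk $W$ gives $P(a;\vec y^{\,h})=P(b;\vec y^{\,0})$. Altogether,
$P(a;\vec y^{\,0})=P(b;\vec y^{\,0})$, and $(u)$ follows by
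Proposition~3.

By $(u)$ and $({\it tc})$, replacing $a$ by $b$ at the leaf $u$ does
not change the value of any labelling of $[n]^{nL}$ that has $a$
there. This holds for every leaf $u$. Start from the constant
labelling $a$, and replace $a$ by $b$ at one leaf after another. The
value is $a$ at the beginning and $b$ at the end, so $a=b$, contrary
to our assumption.\qed

To pass from one operation to many, we note that for arbitrary
operations $g$ and $h$ on $A$, arbitrary functions $d_1,\ldots,d_n$
from $A$ to $A$, and $\pi\!:[n]\rightarrow[k]$, we have:
\begin{equation}\tag{{\it sub}}
\text{if}\quad
g(x_1,\ldots,x_k)=h(d_1(x_{\pi(1)}),\ldots,d_n(x_{\pi(n)})),
\quad\text{then}\quad N_g\subseteq N_h.
\end{equation}
Indeed, take a rectangle of $g$ at the places $j$ and $l$. Passing
from $p$ to $q$ changes the arguments of $h$ at the places in
$\pi^{-1}(j)$, and passing from $s$ to $t$ changes those in the
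disjoint set $\pi^{-1}(l)$. Let $z_{\kappa,\lambda}$ be the value of
$h$ after the first $\kappa$ changes of the first kind and the first
$\lambda$ changes of the second kind. The elements
\[
[z_{\kappa-1,\lambda-1}]-[z_{\kappa,\lambda-1}]-[z_{\kappa-1,\lambda}]+[z_{\kappa,\lambda}]
\]
are rectangles of $h$, and their sum telescopes to the given rectangle
of $g$.

Let $N^{\it id}$ be the sum of the groups $N_f$ over all the
idempotent polynomial operations $f$ of $A$. From now on (II) and
(III) are no longer in force.

\prop{Proposition 5}{If $A$ is abelian and $[a]-[b]\in N^{\it id}$,
then $a=b$.}

\dkz For idempotent polynomial operations $g$ and $h$, of arities $k$
and $l$, the operation
\[
g(h(x_{11},\ldots,x_{1l}),\ldots,h(x_{k1},\ldots,x_{kl}))
\]
is again an idempotent polynomial operation (this is the composition
used in \cite{T77}). It becomes $g$ when we identify the variables
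with the same first index, and $h$ when we identify those with the
same second index. By $({\it sub})$, the groups $N_f$ therefore make a
directed family. So $[a]-[b]$ lies in one of them, and we apply
Proposition~4.\qed

It remains to construct the module. For the moment let $A$ be an
arbitrary algebra, with $o\in A$. Let $N$ be the sum of the groups
$N_g$ over all the \emph{term} operations $g$ of $A$. It is contained
in the subgroup $D$ of $\Z[A]$ generated by the differences $[x]-[y]$.
We define
\[
M=_{df}D/N,\qquad \eta(x)=_{df}[x]-[o]+N.
\]
The elements $\eta(x)$ generate the abelian group $M$, and
$\eta(a)=\eta(b)$ if and only if $[a]-[b]\in N$.

\prop{Proposition 6}{The group $M$ is a module over a ring in such a
way that $\eta$ satisfies $({\it aff})$ for every basic operation. If
$A$ is idempotent, then in $({\it aff})$ we have $c=0$ and
$r_1+\ldots+r_k=1$.}

\dkz For a basic operation $g$ of arity $k$, let
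\[
g_j(x)=_{df}g(o,\ldots,o,x,o,\ldots,o),
\]
with $x$ at the place $j$, and let $e=g(o,\ldots,o)$. The linear
extension of $g_j$ to $\Z[A]$ preserves $D$. It takes a rectangle of a
term operation $t$ to a rectangle of the term operation obtained by
substituting $t$ into $g$ at the place $j$, with new variables at the
other places. So it induces an endomorphism $r_j$ of $M$, for which
\[
r_j\eta(x)=[g_j(x)]-[e]+N.
\]
Our ring is the ring of endomorphisms of $M$ generated by all the
$r_j$, for all the basic operations $g$.

Consider the difference
\[
[g(x_1,\ldots,x_{j-1},x_j,o,\ldots,o)]-[g(x_1,\ldots,x_{j-1},o,o,\ldots,o)].
\]
Replacing one of $x_1,\ldots,x_{j-1}$ by $o$ in both of its terms
changes it by a rectangle of $g$. So modulo $N$ it is equal to
$[g_j(x_j)]-[e]$. By summing over $j$, we obtain
\[
\eta(g(x_1,\ldots,x_k))=r_1\eta(x_1)+\ldots+r_k\eta(x_k)+\eta(e).
\]

If $A$ is idempotent, then $e=o$ and $\eta(e)=0$. With all the $x_j$
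equal to $x$, we then have $\eta(x)=(r_1+\ldots+r_k)\eta(x)$. Since
the elements $\eta(x)$ generate $M$, this sum of scalars is~$1$.\qed

If $A$ is idempotent, then all its term operations are idempotent, and
so $N\subseteq N^{\it id}$. If $A$ is also abelian, then $\eta$ is
injective by Proposition~5. With Proposition~6, and the easy direction
noted in Section~1, we have proved the following.

\prop{Theorem}{An idempotent algebra is quasi-affine if and only if it
is abelian. In that case it can be embedded into a module so that
every basic operation becomes $r_1x_1+\ldots+r_kx_k$ with
$r_1+\ldots+r_k=1$.}

\section{\large\bf The equation $({\it swap})$ and the symmetric groups}
This section explains where the construction above comes from. Nothing
in it is needed for the proofs.

Let $n=2$, and write $x\cdot y$ for $f(x,y)$. In the tree of height 2,
the faces $\{11,12\}$ and $\{11,21\}$ both spell the word $1$. For
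them Proposition~1 is the equation
\[
(x\cdot y)\cdot(z\cdot w)=(x\cdot z)\cdot(y\cdot w).
\]
So we recover the familiar fact that an idempotent binary operation of
an abelian algebra is medial.

According to \cite{DP07} (Section~5), the medial exchanges in the
binary tree of height $m$ generate the direct product of the groups
$S_{\binom{m}{k}}$ for $0\leq k\leq m$. The $k$-th factor permutes the
leaves with $k$ occurrences of the letter $2$. For $u=1^L$, the factor
with $k=1$ already yields the registers. In the tree of height $L+1$,
put $x$ at the two leaves below the node $1^L$. If $x$ is $x_1\cdot
x_2$, we may instead put $x_1$ at $1^{L+1}$ and $x_2$ at $1^L2$. The
latter leaf is interchangeable with the $L$ other leaves that have a
single $2$. No leaf is interchangeable with $1^{L+1}$, and this is why
one of the arguments of $f$ is never stored. In Proposition~4 it is
enough that every rectangle has another argument, which can be stored.

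For $n\geq 3$ these groups are not available. If $f(x_1,x_2,x_3)$ is
$r_1x_1+r_2x_2+r_3x_3$ in a module, then the leaves $12$ and $21$ have
the coefficients $r_1r_2$ and $r_2r_1$, which may differ. What remains
true is that the coefficients of the leaves of a face add up to the
product of the scalars named by the word it spells. So, instead of
moving a letter inside a word, we move the whole word along the tree.
For $L=3$ and $u=iii$, with only the levels divisible by $s$ shown,
the faces of Proposition~2 are
\[
\begin{array}{cccccccc}
S_1: & i & i & i & j_1 & \ast & \ast & \ast\\
S_2: & \ast & i & i & i & j_2 & \ast & \ast\\
S_3: & \ast & \ast & i & i & i & j_3 & \ast\\
S_4: & \ast & \ast & \ast & i & i & i & \ast
\end{array}
\]
where $\ast$ marks a level with no prescribed letter. Every $j_r$ has
only the letter $i$ below it, and this keeps the faces apart. The
levels that are not shown leave room for the other letters of an
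arbitrary $u$, whose order never has to be changed.

\section{\large\bf Modes, finite algebras and medial groupoids}
An idempotent algebra is a \emph{mode} when any two basic operations
$g$ and $h$, not necessarily distinct, satisfy the generalized medial
equation
\begin{multline*}
g(h(x_{11},\ldots,x_{1l}),\ldots,h(x_{k1},\ldots,x_{kl}))=\\
h(g(x_{11},\ldots,x_{k1}),\ldots,g(x_{1l},\ldots,x_{kl})).
\end{multline*}
The principal examples are subsets of modules over commutative rings,
closed under some affine combinations. These are the \emph{subreducts
of affine spaces} (see \cite{RS02}).

\prop{Proposition 7}{A mode is isomorphic to a subreduct of an affine
space over a commutative ring if and only if it is abelian.}

\dkz By the Theorem, we need only check that the ring of Proposition~6
is commutative. In the equation above put $x$ for $x_{jj'}$, and $o$
for all the other variables. By idempotence, it becomes
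$g_j(h_{j'}(x))=h_{j'}(g_j(x))$. So the generators of the ring
commute.\qed

For a groupoid, i.e.\ an algebra with a single binary operation, the
ring of Proposition~6 is generated by $r_1$ and $r_2=1-r_1$. Hence an
idempotent groupoid is abelian if and only if it embeds into a module
over the polynomial ring $\Z[t]$, with $x\cdot y=tx+(1-t)y$.

Proposition~5 holds for all abelian algebras, idempotent or not. So an
abelian algebra is quasi-affine whenever $N\subseteq N^{\it id}$. Here
is a first use of this.

\prop{Proposition 8}{Let $A$ be abelian, and suppose that every unary
term operation of $A$ has an inverse that is a term operation. Then
$A$ is quasi-affine. In particular, a finite abelian algebra whose
unary term operations are permutations is quasi-affine, and the module
may be taken to be finite.}

\dkz For a term operation $g$, let $d(x)=g(x,\ldots,x)$. The term
operation
\[
h(x_1,\ldots,x_k)=_{df}g(d^{-1}(x_1),\ldots,d^{-1}(x_k))
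\]
is idempotent, and $g(x_1,\ldots,x_k)=h(d(x_1),\ldots,d(x_k))$. By
$({\it sub})$ we have $N\subseteq N^{\it id}$, and we apply
Propositions 5 and~6.

The inverse of a permutation of a finite set is a power of that
permutation. For finite $A$ the abelian group $M$ is finitely
generated. So there is a positive integer $q$ such that none of the
finitely many nonzero differences $\eta(a)-\eta(b)$ lies in the
submodule $qM$. The quotient $M/qM$ is finite, and $A$ embeds into
it.\qed

In particular, every finite abelian idempotent algebra embeds into a
finite module. A second use of Proposition~5 concerns medial groupoids
in which squaring is not the identity.

\prop{Proposition 9}{An abelian medial groupoid in which $x\cdot
x=y\cdot y$ implies $x=y$ is quasi-affine.}

\dkz Let $A$ be such a groupoid, and let $d(x)=x\cdot x$. By the
medial equation, $d$ is an endomorphism of $A$, and by assumption it
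is injective. The direct limit $B$ of the sequence $A\rightarrow
A\rightarrow\ldots$, in which every map is $d$, is the union of an
increasing chain of copies of $A$. So $B$ is an abelian medial
groupoid, and squaring, which we continue to call $d$, is an
automorphism of $B$.

Let $B^+$ be $B$ with the additional operation $d^{-1}$. Since
\[
d^{-k}(x)\cdot d^{-l}(y)=d^{-k-l}(d^l(x)\cdot d^k(y)),
\]
every term operation of $B^+$ is a term operation of $B$ followed by a
power of $d^{-1}$. So $B^+$ is abelian.

The term operation $f(x,y)=d^{-1}(x\cdot y)$ of $B^+$ is idempotent,
it commutes with $d$, and $x\cdot y=f(d(x),d(y))$. By induction, every
term operation of $B$ is of the form
$h(d^{k_1}(x_{\pi(1)}),\ldots,d^{k_n}(x_{\pi(n)}))$, where $h$ is
composed from $f$ alone, and hence is idempotent. By $({\it sub})$,
the group $N$ of $B$ is contained in the group $N^{\it id}$ of $B^+$.
Proposition~5 for $B^+$ and Proposition~6 for $B$ show that $B$ is
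quasi-affine, and so is its subalgebra $A$.\qed

\section{\large\bf Unary operations and commutators}
Two natural strengthenings of the Theorem are false. In this section
$G$ is a noncommutative group with unit $1$; for example, the
symmetric group $S_3$.

The first strengthening would allow arbitrary unary operations besides
the idempotent ones. Note that if $A$ is quasi-affine, then the linear
extension of its embedding to $\Z[A]$ annihilates all the rectangles
of term operations. So in a quasi-affine algebra $[a]-[b]\in N$
implies $a=b$.

\prop{Proposition 10}{There is a finite abelian algebra, with one
idempotent binary operation and one unary operation, that is not
quasi-affine.}

\dkz Take $G$ finite, and let $B=G\times\{0,1\}$. Define
$\rho\!:B\rightarrow G$ by $\rho(g,0)=g$ and $\rho(g,1)=1$, and put
\[
x\cdot y=_{df}(\rho(x)\rho(y),1).
\]
Since $\rho(x\cdot y)=1$, every term operation of the groupoid $B$ is
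either a projection, or has the form $(\xi\zeta,1)$, where each of
$\xi$ and $\zeta$ is $1$ or $\rho$ of a variable. For such operations
$({\it tc})$ is either trivial or follows by cancellation in $G$. So
$B$ is abelian. For $g,h\in G$,
\[
[(gh,1)]-[(h,1)]-[(g,1)]+[(1,1)]
\]
is a rectangle of $B$. Subtracting the rectangle with $g$ and $h$
interchanged, we see that $[(gh,1)]-[(hg,1)]$ is a sum of rectangles.
So $B$ is not quasi-affine.

Now let $A=B\times B$, with the operations
\[
f((x_1,x_2),(y_1,y_2))=(x_1,y_2),\qquad
d(x_1,x_2)=(x_1\cdot x_2,\,x_1\cdot x_2).
\]
The operation $f$ is idempotent. Each coordinate of a term operation
of $A$ is a term operation of $B$ applied to the coordinates of the
arguments, and so $A$ is abelian. We have
\[
d(f((x,x),(y,y)))=(x\cdot y,\,x\cdot y).
\]
Hence the rectangles above are copied on the diagonal of $A$, and $A$
is not quasi-affine.\qed

The groupoid $B$ of this proof is medial, because $(x\cdot y)\cdot
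(z\cdot w)$ is constant. So the assumption about squaring cannot be
omitted from Proposition~9.

The second strengthening concerns commutators. For congruences
$\alpha$ and $\beta$, consider the matrices
\[
\left(\begin{array}{cc}
t(\vec a,\vec u) & t(\vec a,\vec v)\\[.5ex]
t(\vec b,\vec u) & t(\vec b,\vec v)
\end{array}\right),
\]
where $t$ is a term operation, $\vec a$ and $\vec b$ are
$\alpha$-related coordinatewise, and $\vec u$ and $\vec v$ are
$\beta$-related coordinatewise. The \emph{symmetric commutator} of
$\alpha$ and $\beta$ is trivial when, in every such matrix, the
entries of one row are equal if and only if those of the other row
are, and likewise for the columns. The \emph{linear commutator} is
trivial when the subgroup of $\Z[A]$ generated by the alternating sums
of these matrices contains no $[a]-[b]$ with $a\neq b$.

The two commutators coincide in every variety that satisfies a
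nontrivial idempotent Mal'cev condition (see \cite{KS98}). Our
Theorem, applied to quotients, says that they coincide in every
idempotent algebra when both $\alpha$ and $\beta$ are the total
congruence. It is not enough that one of the two be total.

\prop{Proposition 11}{There is an idempotent algebra with a congruence
$\alpha$ such that the symmetric commutator of $\alpha$ and the total
congruence is trivial, while their linear commutator is not.}

\dkz Let $A=G\cup\{\infty\}$, and let $G$ act on $A$ by left
multiplication on $G$, fixing $\infty$. For every $g\in G$ we have the
idempotent basic operation
\[
f_g(x,y)=_{df}\left\{
\begin{array}{ll}
gx & \text{if $y=\infty$,}\\[.5ex]
x & \text{otherwise.}
\end{array}\right.
\]
Let $\alpha$ be the congruence whose classes are $G$ and $\{\infty\}$.
By induction, the value of a term is $\gamma x$, where $x$ is the
value of its leftmost variable, and $\gamma\in G$ depends only on the
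$\alpha$-classes of the values of the variables.

Consider a matrix as above, with $\beta$ total. If the leftmost
variable of $t$ is among those that receive $\vec u$ and $\vec v$,
then the two rows are identical, and both conditions hold. Otherwise
the matrix is
\[
\left(\begin{array}{cc}
\gamma a & \gamma' a\\
\gamma b & \gamma' b
\end{array}\right),
\]
with $a$ and $b$ in the same $\alpha$-class. For either row, the
entries are equal if and only if $\gamma=\gamma'$ or $a=b=\infty$. For
either column, they are equal if and only if $a=b$. So the symmetric
commutator is trivial.

On the other hand, take $f_g(x,y)$ with $x$ equal to $h$ or $1$, and
$y$ equal to $\infty$ or $1$. The alternating sum of this matrix is
$[gh]-[h]-[g]+[1]$. As before, $[gh]-[hg]$ lies in the subgroup
generated by these sums, and the linear commutator is not
trivial.\qed

\end{document}
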